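\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title[Toeplitz operators via an imaginary translation]{Toeplitz operators on the Fock space via an imaginary translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu and Zheng proved that, under Carleson measure conditions on a heat transform of $g$, the Toeplitz operator $T_g$ on the Fock space is a norm convergent sum of Toeplitz operators whose symbols have compact frequency support. We give a short proof of their full theorem, including the norm estimate and the integral representation of the summands. Each summand is estimated by translating its defining integral by an imaginary amount and applying the Cauchy--Schwarz inequality. The proof needs no Weyl operators, Schur test or pseudo-differential operators.
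\end{abstract}
\maketitle

\section{Introduction}

Fix $\alpha>0$. We write $dv$ for Lebesgue measure on $\Cn$ and put
$$d\lambda_\alpha(z)=\Big(\frac{\alpha}{\pi}\Big)^ne^{-\alpha|z|^2}dv(z).$$
The entire functions in $L^2(\Cn,d\lambda_\alpha)$ form the Fock space $F^2_\alpha$, and $P$ stands for the orthogonal projection onto it. For $z,w\in\Cn$ we set $\langle z,w\rangle=\sum_jz_j\overline{w_j}$ and $z\cdot w=\Re\langle z,w\rangle$. For $\beta\in\mathbb{Z}_+^{2n}$, the derivative $\partial^\beta$ is taken in the $2n$ real coordinates. The reproducing kernels of $F^2_\alpha$ and their normalizations are
$$K_w(z)=e^{\alpha\langle z,w\rangle},\qquad k_w=e^{-\frac{\alpha}{2}|w|^2}K_w.$$

Call a measurable function $g$ \emph{admissible} if $gk_w\in L^2(\Cn,d\lambda_\alpha)$ for all $w$. The Toeplitz operator $T_gf=P(gf)$ is then defined on the span of the kernels, which is dense. If $g$ is bounded, then $\|T_g\|\le\|g\|_\infty$. The question is which other symbols give bounded operators.

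The criteria that concern us involve the heat transform. For $t>0$ let
$$\gamma_t(z)=(\pi t)^{-n}e^{-|z|^2/t},\qquad a_t(z)=e^{-\pi^2t|z|^2},\qquad \cH_tg=g\ast\gamma_t,$$
and let $\cH_0$ be the identity. Translations and the Fourier transform are
$$\tau_yf(z)=f(z-y),\qquad \cF f(z)=\int_{\Cn}f(\xi)e^{-2\pi iz\cdot\xi}dv(\xi).$$
We have $\cF a_t=\gamma_t$, so every $\psi$ in the Schwartz space $\mathscr{S}$ satisfies
\begin{equation}\label{heat}
\gamma_t\ast\cF\psi=\cF(a_t\psi).
\end{equation}
Throughout the paper $a_t^{-1}$ means $1/a_t$, and
$$s=\frac{1}{2\alpha}.$$

Using the Calder\'on--Vaillancourt theorem, Berger and Coburn \cite{BC} showed that $T_g$ is bounded when $\cH_tg$ is bounded for some $0<t<s$. Simpler proofs were found by Bauer and Fulsche \cite{BF} and by Dewage and Mitkovski \cite{DM}, with constants that blow up as $t\to s$. Berger and Coburn conjectured that $T_g$ is bounded exactly when $\cH_sg$ is. Both implications are now known to fail \cite{Looi,Vir,YZ}. Wu and Zheng \cite{WZ} gave a sufficient condition at the critical time $s$, together with a decomposition of $T_g$.

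Two more notions enter their statement. With $Q=[0,1]^{2n}$, the measure $|u|dv$ is a \emph{Carleson measure} on the Fock space if
$$\|u\|_*=\sup_{z\in\Cn}\int_{z+Q}|u|\,dv<\infty.$$
Balls of a fixed radius in place of cubes give the same condition. Next, let $\Gamma=\mathbb{Z}^{2n}\subset\Cn$, and fix once and for all a function $\varphi_0\in C_c^\infty(\Cn)$ whose translates $\varphi_x=\tau_x\varphi_0$ satisfy
$$\sum_{x\in\Gamma}\varphi_x=1.$$
Any such function will do, in particular the one used in \cite{WZ}.

Our aim is a short proof of the main theorem of \cite{WZ}.

\begin{theorem}[Wu--Zheng]\label{main}
Let $g$ be admissible and $h=\cH_sg$. Assume that $|\partial^\beta h|dv$ is a Carleson measure whenever $|\beta|\le2n+1$. Then the functions
$$g_x=h\ast\cF(\varphi_xa_s^{-1}),\qquad x\in\Gamma,$$
are bounded and have compact frequency support, $T_g$ is bounded, and
\begin{equation}\label{series}
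T_g=\sum_{x\in\Gamma}T_{g_x}.
\end{equation}
For every $x\in\Gamma$ and $t\ge0$,
\begin{equation}\label{integral}
T_{g_x}=\int_{\Cn}\cF(\varphi_xa_{s+t}^{-1})(y)\,T_{\tau_y\cH_{s+t}g}\,dv(y).
\end{equation}
The series and the integral converge in operator norm, and
\begin{equation}\label{norm}
\|T_g\|\le\sum_{x\in\Gamma}\|T_{g_x}\|\le C_{n,\alpha}M,\qquad
M=\sum_{|\beta|\le2n+1}\big\|\cH_{\frac2\alpha}(|\partial^\beta h|)\big\|_\infty,
\end{equation}
with a constant $C_{n,\alpha}$ that depends only on $n$ and $\alpha$.
\end{theorem}

\noindent{\bf Remarks.} The function $h$ is smooth, because $g\in L^1(d\lambda_\alpha)$ and each derivative of $\gamma_s(z-y)$ is $O(e^{-\alpha|y|^2})$, locally uniformly in $z$. Admissibility does not make the integral $g\ast\gamma_{s+t}$ converge for large $t$. As in the proof in \cite{WZ}, we therefore read $\cH_{s+t}g$ through the semigroup law, as $\cH_th$. By Fubini's theorem this equals $g\ast\gamma_{s+t}$ wherever that integral converges absolutely.

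Our proof rests on the inequality
\begin{equation}\label{idea}
\|T_{g_x}\|\le\big\|h\ast\cF(\varphi_x\,\tau_xa_s^{-1})\big\|_\infty.
\end{equation}
It says that in the trivial bound $\|T_{g_x}\|\le\|g_x\|_\infty$, the growing Gaussian $a_s^{-1}$ may be recentered at $x$ at no cost. We derive it from the translation invariance of $dv$ and the identity theorem in one variable.

In \cite{WZ}, the estimate for $T_{g_x}$ requires an identity involving Weyl operators, a Schur test, and integral estimates for a two-variable Berezin transform. Inequality \eqref{idea} replaces all three. The proof of \eqref{integral} in \cite{WZ} then uses the norm estimate again, with further Gaussian estimates, to get continuity of the integrand. Here \eqref{integral} follows directly from the observation that $h$ is bounded and Lipschitz.

We keep three elementary steps from \cite{WZ} and prove them again: a summation over cubes, Lemma \ref{berezin}, and an integration by parts. The function on the right of \eqref{idea} has the same modulus as a symbol in \cite[Lemma 2.3]{WZ}, so \eqref{idea} could also be deduced from the Weyl operator identity proved there. A related identity is \cite[Theorem 4.3]{YZ}. Under the Bargmann transform, $h$ is the Weyl symbol of $T_g$. From that point of view, summing over unit frequency cubes goes back to Sj\"ostrand's boundedness theorem \cite{Sj94}; see also Gr\"ochenig \cite{Gr}. Moving an integral into the complex domain is a standard device in weighted spaces of holomorphic functions \cite{Sj82}. No result of these papers is used below.

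Section 2 decomposes the Berezin transform of $T_g$ and proves \eqref{integral}. Section 3 proves \eqref{idea} and finishes the proof of Theorem \ref{main}. Section 4, which the main theorem does not need, applies the same inequality to Schatten norms.

\section{Decomposition}

In this section and the next, $g$, $h$ and $M$ are as in Theorem \ref{main}. We first record what the Carleson condition gives.

\begin{lemma}\label{carleson}
The number $M$ is finite, and $h$ is bounded and Lipschitz. For each $\rho\in\mathscr{S}$ there is a constant $C_\rho$, depending only on $\rho$, $n$ and $\alpha$, such that
\begin{equation}\label{conv}
\big\||\partial^\beta h|\ast|\rho|\big\|_\infty\le C_\rho M,\qquad|\beta|\le2n+1.
\end{equation}
\end{lemma}

\begin{proof}
Splitting $\Cn$ into the cubes $x+Q$ gives
$$\big\||\partial^\beta h|\ast|\rho|\big\|_\infty\le\|\partial^\beta h\|_*\sum_{x\in\Gamma}\sup_{x+Q}|\rho|<\infty.$$
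The choice $\rho=\gamma_{2/\alpha}$ shows that $M<\infty$. Since $\gamma_{2/\alpha}$ has a positive minimum on $-Q$, we also have $\|\partial^\beta h\|_*\le C_{n,\alpha}M$, and \eqref{conv} follows.

Apply the one-variable inequality $|u(0)|\le\int_0^1(|u|+|u'|)$ in each real coordinate in turn. For smooth $u$ on $\Cn$ this yields
$$\|u\|_\infty\le\sum_{\beta\in\{0,1\}^{2n}}\|\partial^\beta u\|_*.$$
The right side is finite when $u$ is $h$ or a first derivative of $h$.
\end{proof}

Since $h$ is bounded, $\psi\mapsto h\ast\cF\psi$ is continuous from $\mathscr{S}$ to the bounded functions with the supremum norm. In particular $g_x$ is bounded. The distribution $\cF^{-1}g_x=\varphi_xa_s^{-1}\cF^{-1}h$ is supported in $\operatorname{supp}\varphi_x$, so $g_x$ has compact frequency support.

\begin{lemma}\label{berezin}
For every $z\in\Cn$,
$$\langle T_gk_z,k_z\rangle=\sum_{x\in\Gamma}\langle T_{g_x}k_z,k_z\rangle.$$
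\end{lemma}

\begin{proof}
We have $|k_z(y)|^2d\lambda_\alpha(y)=\gamma_{2s}(z-y)dv(y)$. Hence $\langle T_uk_z,k_z\rangle=u\ast\gamma_{2s}(z)$ for admissible $u$, and this integral converges absolutely. By Fubini's theorem and \eqref{heat},
$$\langle T_gk_z,k_z\rangle=h\ast\cF(a_s)(z),\qquad
\langle T_{g_x}k_z,k_z\rangle=h\ast\cF(\varphi_xa_s)(z).$$
The $\varphi_x$ are translates of one test function, so each Schwartz seminorm of $\varphi_xa_s$ decays faster than any power of $|x|$. Thus $\sum_x\varphi_xa_s$ converges to $a_s$ in $\mathscr{S}$, and the lemma follows from the continuity noted above.
\end{proof}

\begin{lemma}\label{representation}
Formula \eqref{integral} holds for all $x\in\Gamma$ and $t\ge0$, as a Bochner integral in operator norm.
\end{lemma}

\begin{proof}
Put $u=\cH_th$ and $\kappa=\cF(\varphi_xa_{s+t}^{-1})\in\mathscr{S}$. By \eqref{heat}, $g_x=u\ast\kappa$, that is,
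$$g_x=\int_{\Cn}\kappa(y)\,\tau_yu\,dv(y).$$
Like $h$, the function $u$ is bounded and Lipschitz, so $y\mapsto\tau_yu$ is bounded and continuous in the supremum norm. The integral is therefore a Bochner integral in the space of bounded continuous functions. Now apply the bounded linear map $f\mapsto T_f$.
\end{proof}

\section{Estimation}

It remains to show that the norms $\|T_{g_x}\|$ are summable. The next lemma is the main step, and it uses only the boundedness of $h$.

\begin{lemma}\label{shift}
Let $\psi\in C_c^\infty(\Cn)$ and $x\in\Cn$, and put
$$u=h\ast\cF(\psi a_s^{-1}),\qquad U=h\ast\cF(\psi\,\tau_xa_s^{-1}).$$
Then $\|T_u\|\le\|U\|_\infty$.
\end{lemma}

\begin{proof}
Let $f_1,f_2$ be holomorphic polynomials and let $\eta=\pi sx$. For $\zeta\in\mathbb{C}$ define
\begin{align*}
u_\zeta&=h\ast\cF(\psi a_s^{-1}E_\zeta),\qquad\text{where }E_\zeta(\xi)=e^{2\pi i\zeta(\eta\cdot\xi)},\\
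m_\zeta(z)&=\Big(\frac\alpha\pi\Big)^nf_1(z-\zeta\eta)\,\overline{f_2(z-\bar\zeta\eta)}\;e^{-\alpha(|z|^2-2\zeta(z\cdot\eta)+\zeta^2|\eta|^2)}.
\end{align*}
When $\zeta$ stays in a compact set, $\psi a_s^{-1}E_\zeta$ stays in a bounded subset of $\mathscr{S}$. It follows that $u_\zeta(z)$ is entire in $\zeta$ and is bounded in $z$, locally uniformly in $\zeta$. Also $m_\zeta(z)$ is entire in $\zeta$ and is $O(e^{-\alpha|z|^2/2})$, locally uniformly in $\zeta$. Hence
$$\Phi(\zeta)=\int_{\Cn}u_\zeta m_\zeta\,dv$$
is an entire function. For real $\zeta$ we have $u_\zeta=\tau_{\zeta\eta}u$ and $m_\zeta=\tau_{\zeta\eta}m_0$, so $\Phi(\zeta)=\Phi(0)$. Thus $\Phi$ is constant, and
$$\langle T_uf_1,f_2\rangle=\Phi(0)=\Phi(i)=\int_{\Cn}u_im_i\,dv.$$

We compute the two factors. Completing the square gives
$$a_s^{-1}(\xi)E_i(\xi)=e^{\pi^2s(|\xi|^2-2x\cdot\xi)}=e^{-\pi^2s|x|^2}a_s^{-1}(\xi-x),$$
and so
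$$u_i=e^{-\pi^2s|x|^2}U.$$
Let $G_j(z)=(\alpha/\pi)^{n/2}|f_j(z)|e^{-\alpha|z|^2/2}$, so that $\|G_j\|_{L^2(dv)}=\|f_j\|$. The exponential in $m_i(z)$ has modulus $e^{-\alpha|z|^2+\alpha|\eta|^2}$, and $|z-i\eta|^2+|z+i\eta|^2=2|z|^2+2|\eta|^2$. Therefore
$$|m_i(z)|=e^{2\alpha|\eta|^2}G_1(z-i\eta)\,G_2(z+i\eta).$$
Since $2\alpha s=1$, we have $2\alpha|\eta|^2=\pi^2s|x|^2$, and the two exponential factors cancel:
\begin{equation}\label{form}
|\langle T_uf_1,f_2\rangle|\le\int_{\Cn}|U(z)|\,G_1(z-i\eta)\,G_2(z+i\eta)\,dv(z).
\end{equation}
By the Cauchy--Schwarz inequality the right side is at most $\|U\|_\infty\|f_1\|\|f_2\|$. The polynomials are dense in $F^2_\alpha$, so the lemma is proved.
\end{proof}

\begin{proposition}\label{decay}
For every $x\in\Gamma$,
$$\|T_{g_x}\|\le\frac{C_{n,\alpha}M}{(1+|x|)^{2n+1}}.$$
\end{proposition}

\begin{proof}
Let $\rho=\cF(\varphi_0a_s^{-1})$, a Schwartz function independent of $x$. Since $\varphi_x\,\tau_xa_s^{-1}=\tau_x(\varphi_0a_s^{-1})$, Lemma \ref{shift} with $\psi=\varphi_x$ gives $\|T_{g_x}\|\le\|U_x\|_\infty$, where
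$$U_x(z)=\int_{\Cn}h(z-y)\rho(y)\,e^{-2\pi ix\cdot y}dv(y).$$
This is the Fourier transform at $x$ of $y\mapsto h(z-y)\rho(y)$. The derivatives of that function up to order $2n+1$ are integrable, by Leibniz's rule and \eqref{conv}. Integration by parts therefore gives
\begin{equation}\label{parts}
(1+|x|)^{2n+1}|U_x(z)|\le C_n\sum_{|\beta|+|\sigma|\le2n+1}\big(|\partial^\beta h|\ast|\partial^\sigma\rho|\big)(z).
\end{equation}
By \eqref{conv}, the right side is at most $C_{n,\alpha}M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The properties of $g_x$ and formula \eqref{integral} were proved in Section 2. As $\Gamma$ has rank $2n$, Proposition \ref{decay} gives $\sum_x\|T_{g_x}\|\le C_{n,\alpha}M$. So $\sum_xT_{g_x}$ converges in norm to a bounded operator $X$. Consider
$$D(z,w)=\int_{\Cn}g\,K_{\bar z}\,\overline{K_w}\,d\lambda_\alpha-\langle XK_{\bar z},K_w\rangle.$$
This function is entire on $\Cn\times\Cn$, because $|g(y)|e^{R|y|}$ is $\lambda_\alpha$-integrable for every $R$. By Lemma \ref{berezin}, $D(\bar w,w)=0$ for all $w$. Differentiating this identity in $w$ and $\bar w$ at the origin shows that every Taylor coefficient of $D$ vanishes. Hence $T_gK_z=XK_z$ for all $z$, and $X$ is the bounded extension of $T_g$. This proves \eqref{series} and \eqref{norm}.
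\end{proof}

\section{Schatten $p$-class}

Inequality \eqref{form} also yields a Schatten norm estimate of Bauer, Coburn and Isralowitz \cite{BCI}, which is reproved in \cite[Section 4]{WZ}. We use the following standard fact \cite[Chapter 2]{Simon}. For $1\le p<\infty$, a bounded operator $A$ lies in the Schatten class $\mathcal{S}_p$ if and only if the sums $\sum_j|\langle Ae_j,e_j'\rangle|^p$ are bounded over all pairs of finite orthonormal families $\{e_j\}$, $\{e_j'\}$. Their supremum is then $\|A\|_{\mathcal{S}_p}^p$.

\begin{corollary}
Let $1\le p<\infty$, let $g$ be admissible, and put $h=\cH_sg$. If $\partial^\beta h\in L^p(dv)$ for $|\beta|\le2n+1$, then \eqref{series} converges in $\mathcal{S}_p$ and
$$\|T_g\|_{\mathcal{S}_p}\le C_{n,\alpha}\sum_{|\beta|\le2n+1}\|\partial^\beta h\|_{L^p(dv)}.$$
\end{corollary}

\begin{proof}
Theorem \ref{main} applies because $\|u\|_*\le\|u\|_{L^p(dv)}$. By continuity, \eqref{form} holds for all $f_1,f_2\in F^2_\alpha$. Fix $x\in\Gamma$ and orthonormal families $\{e_j\}$, $\{e_j'\}$, and with $\eta=\pi sx$ put
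$$\mu_j(z)=\Big(\frac\alpha\pi\Big)^n|\langle e_j,k_{z-i\eta}\rangle|\,|\langle e_j',k_{z+i\eta}\rangle|.$$
The Cauchy--Schwarz and Bessel inequalities give $\int\mu_j\,dv\le1$ and $\sum_j\mu_j\le(\alpha/\pi)^n$. By \eqref{form} and H\"older's inequality,
$$\sum_j|\langle T_{g_x}e_j,e_j'\rangle|^p\le\sum_j\int_{\Cn}|U_x|^p\mu_j\,dv\le\Big(\frac\alpha\pi\Big)^n\|U_x\|_{L^p(dv)}^p.$$
Now \eqref{parts} and Young's inequality yield
$$\|T_{g_x}\|_{\mathcal{S}_p}\le\frac{C_{n,\alpha}}{(1+|x|)^{2n+1}}\sum_{|\beta|\le2n+1}\|\partial^\beta h\|_{L^p(dv)},$$
and it remains to sum over $x\in\Gamma$.
\end{proof}

\end{document}
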